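\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\T}{\langle T\rangle}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Khat}{\widehat{\mathrm{K}}}
\newcommand{\Kc}{\mathrm{K}^{\mathrm{cont}}}
\newcommand{\NK}{\mathrm{NK}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Madm}{\mathbf{M}^{\mathrm{adm}}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Dc}{\mathbf{D}_{\mathrm{c}}}
\newcommand{\Dl}{\mathbf{D}_{\mathrm{lis}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
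\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\Frob}{\mathfrak{F}}
\newcommand{\Lo}{\otimes^{\mathrm{L}}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title[Unit $L$-functions in higher K-theory]{Unit $L$-functions in higher K-theory, without completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be separated and of finite type over a finite field of characteristic $p$. Witte lifted the error term of the trace formula for sheaves over an adic $\Z_p$-algebra $\Lambda$ to a homomorphism from $\K_0(X,\Lambda)$ to the completed group $\Khat_1(\Lambda\T)$. We construct it as a map of spectra $\K(X,\Lambda)\to\Omega\K(\Lambda\T)$, with no completion of the target and no compactness assumption on $\Lambda$. The map is unique up to homotopy in continuous K-theory, and unique without completion on $\K_0$ for adic rings. For the affine line and discrete $\Lambda$ it splits off every group $\NK_{n+1}(\Lambda)$. We also show that $\K_1(\Lambda\T)$ and $\Khat_1(\Lambda\T)$ can differ for noetherian adic $\Lambda$, contrary to Witte's expectation, and that the new invariant sees the difference.
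\end{abstract}

\maketitle

Throughout, $\FF$ is a field with $q$ elements and of characteristic $p$, and $s\colon X\to\Spec\FF$ is separated and of finite type. For sheaves with $p$-adic coefficients, the Grothendieck trace formula holds only up to an error term, the unit $L$-function $L(\cF,T)/L(\R s_!\cF,T)$. Let $\Lambda$ be an adic $\Z_p$-algebra: the rings $\Lambda_n=\Lambda/\Jac(\Lambda)^n$ are finite and $\Lambda$ is their limit. Put
\[
\Lambda\T=\varprojlim_n\Lambda_n[T],\qquad \Khat_1(\Lambda\T)=\varprojlim_n\K_1(\Lambda_n[T]).
\]
For commutative $\Lambda$, Emerton and Kisin \cite{EK} proved that the error term is a unit of $\Lambda\T$, which settled a conjecture of Katz. For general $\Lambda$ it is a class in $\K_1(\Lambda[[T]])$. Witte \cite[Thm.~4.1]{Wi} proved that there is exactly one family of homomorphisms
\begin{equation}\label{eq:Witte}
Q_{\mathrm W}\colon\K_0(X,\Lambda)\to\Khat_1(\Lambda\T)
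\end{equation}
that lifts this class and commutes with changes of rings. To our knowledge this is the strongest result so far. It requires a compact ring, it concerns only $\K_0$, and it takes values in a completed group. We remove the three restrictions together.

Call $\Lambda$ \emph{admissible} if it is the limit of a tower of discrete rings $\Lambda_n$ in which $p$ is nilpotent, the transition maps being surjective with nilpotent kernels. Adic $\Z_p$-algebras are admissible. So is every $p$-adically complete ring, and in particular every discrete ring in which $p$ is nilpotent. Write $\K(X,\Lambda)$ for the K-theory spectrum of perfect constructible complexes of $\Lambda$-sheaves on $X$, and $\Kc(\Lambda\T)$ for the homotopy limit of the spectra $\K(\Lambda_n[T])$. Modulo each power of $T$, the Euler product $L$ makes sense as a map of spectra.

\begin{thm}[see Thm.~\ref{thm:main} and Prop.~\ref{prop:split}]\label{thm:A}
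For every admissible ring $\Lambda$ there is a map of spectra
\[
Q\colon\K(X,\Lambda)\to\Omega\K(\Lambda\T),
\]
natural for changes of rings, which is naturally homotopic to $L-L\circ\R s_!$ modulo every open ideal of $\Lambda$ and every power of $T$. Moreover:
\begin{enumerate}
\item Up to natural homotopy, these properties determine $Q$ on discrete rings, and they determine its composite with $\K(\Lambda\T)\to\Kc(\Lambda\T)$ on all admissible rings.
\item On adic $\Z_p$-algebras, the maps $Q\colon\K_0(X,\Lambda)\to\K_1(\Lambda\T)$ form the only family of homomorphisms that lifts the unit $L$-function and commutes with changes of rings.
\item If $X=\Aff^1$ and $\Lambda$ is discrete, then for every $n\geq0$ the map $Q$ is a split surjection of $\K_n(X,\Lambda)$ onto $\NK_{n+1}(\Lambda)=\ker\bigl(\K_{n+1}(\Lambda[T])\xrightarrow{T\mapsto0}\K_{n+1}(\Lambda)\bigr)$.
\end{enumerate}
\end{thm}

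Part (2) is Witte's theorem with $\K_1$ in place of $\Khat_1$. Part (3) shows that the target cannot be made smaller in any degree. Uniqueness without completion does not extend to all admissible rings (Remark~\ref{rem:nonunique}).

The geometric input is the existence of \eqref{eq:Witte} for finite rings, which rests on \cite{EK}. As in \cite{Wi}, we exploit cohomological $p$-dimension one. We use it to compare the completed group ring of the fundamental group of an affine stratum with completed free algebras, for which both $\K_1$ and the tower of groups $\K_2$ can be controlled. The corepresentability argument of Blumberg, Gepner and Tabuada \cite{BGT} then turns one universal class on each stratum into a map of spectra. A lift of the zeta function to spectra was given earlier in \cite{CWZ}, on the K-theory of varieties and by means of $\ell$-adic cohomology.

Witte suspected that $\K_1(\Lambda\T)=\Khat_1(\Lambda\T)$ for every adic ring \cite[\S1]{Wi}. If that were so, part (2) would add nothing to his theorem. Our second result settles the question.

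\begin{thm}[see Prop.~\ref{prop:cont} and Thm.~\ref{thm:example}]\label{thm:B}\
\begin{enumerate}
\item For every adic $\Z_p$-algebra $\Lambda$ we have $\K_1(\Lambda\T)=\pi_1\Kc(\Lambda\T)$. The kernel of the surjection onto $\Khat_1(\Lambda\T)$ is therefore $\varprojlim^1\K_2(\Lambda_n[T])$.
\item For every $p$ there are a noetherian local adic $\FF_p$-algebra $\Lambda$ and a lisse $\Lambda$-sheaf $\cL$ of rank one on $\Aff^1$ with $Q_{\mathrm W}(\cL)=1$ and $Q(\cL)\neq1$.
\end{enumerate}
\end{thm}

The example is built from a torsion class in the Hochschild homology of preprojective algebras, which was found by Hesselholt and Rains and shown to be nonzero by Schedler \cite{Sch}. We prove the case that we need directly.

\section{Preliminaries on continuous K-theory}\label{sec:prelim}

Rings are associative and unital and lie in a fixed universe. K-theory is connective, and limits of spectra and of $\infty$-categories are homotopy limits. A \emph{profinite algebra} is the limit of a sequence of surjections of $\Z_p$-algebras with finitely many elements. The notation $\Lambda\T$, $\Khat_1$, $\Kc$ applies to these as well. For an adic algebra $\Lambda$, the result of Fukaya and Kato \cite[Prop.~1.5.1]{FK} gives
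\begin{equation}\label{eq:FK}
\K_1(\Lambda[[T]])=\varprojlim_{n,m}\K_1(\Lambda_n[T]/T^m).
\end{equation}

For discrete rings $R$ and $\Lambda$, let $\B(R,\Lambda)$ be the stable $\infty$-category of $\Z$-linear exact functors $\Perf(R)\to\Perf(\Lambda)$. Its objects are the $\Lambda\Lo_\Z R^{\mathrm{op}}$-modules that are perfect over $\Lambda$. Let $\M$ be the $\infty$-category whose objects are the discrete rings in which $p$ is nilpotent and whose mapping spaces are the cores $\B(R,\Lambda)^\simeq$. Admissible rings and profinite algebras are pro-objects of $\M$. The admissible ones span a full subcategory $\Madm\subset\mathrm{Pro}(\M)$. \emph{Natural} always refers to $\M$ or $\Madm$. The changes of rings in \cite{Wi}, given by complexes of bimodules that are strictly perfect on the left, define morphisms of $\Madm$.

For admissible $\Lambda$ the functor
\[
\Perf(\Lambda\T)\to\varprojlim_n\Perf(\Lambda_n[T])
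\]
is an equivalence, so that $\Lambda\mapsto\K(\Lambda\T)$ is a functor on $\Madm$. We recall the argument. Full faithfulness holds because $\Lambda\T=\R\varprojlim\Lambda_n[T]$. An object $(P_n)$ of the limit has Tor-amplitude in an interval $[a,b]$ independent of $n$. If $a=b$, it lies in the image because idempotents lift. Otherwise, lift finitely many generators of $\HH^b(P_1)$ to $\HH^b(\varprojlim P_n)$. By Nakayama's lemma, the cone of the resulting map from a shifted free module has amplitude in $[a,b-1]$, and induction applies.

Put $v(x,y)=(1+xy)(1+yx)^{-1}=v(y,x)^{-1}$. For an ideal $\fa\subset\Jac(R)$, Vaserstein's theorem (see \cite[Ch.~1]{Ol} and \cite[\S1]{Wi}) states that
\begin{equation}\label{eq:Vas}
\K_1(R,\fa)=(1+\fa)/V(R,\fa),
\end{equation}
where $V(R,\fa)$ is generated by the $v(x,y)$ with $x\in R$ and $y\in\fa$. The next lemma is proved for adic rings, in the same way, in \cite[Prop.~1.2]{Wi}.

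\begin{lem}\label{lem:units}
Let $\Gamma=\varprojlim\Gamma_n$ be a profinite algebra, and let $\fa\subset\Jac(\Gamma)$ be a closed ideal with images $\fa_n\subset\Gamma_n$. Then the maps
\[
1+\fa\T\to\varprojlim_n\K_1(\Gamma_n[T],\fa_n[T]),\qquad \Gamma\T^\times\to\Khat_1(\Gamma\T)
\]
are surjective.
\end{lem}
\begin{proof}
The groups $V(\Gamma_n[T],\fa_n[T])$ form a tower of surjections, so \eqref{eq:Vas} gives the first assertion. By compactness, $\Gamma^\times$ maps onto $\varprojlim\K_1(\Gamma_n)$. For the second assertion it is therefore enough to lift a class that is trivial at $T=0$. Take $\fa=\Jac(\Gamma)$. The finite rings $\Gamma_n/\fa_n$ are semisimple, so $\K_i(\Gamma_n/\fa_n[T])=\K_i(\Gamma_n/\fa_n)$, and this group vanishes for $i=2$. Hence the class lies in the subgroup $\varprojlim\K_1(\Gamma_n[T],\fa_n[T])$.
\end{proof}

We call a continuous surjection of profinite algebras \emph{radical} if its kernel lies in the Jacobson radical.

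\begin{lem}\label{lem:lifting}
Let $\Gamma'\to\Gamma$ be a continuous surjection of profinite algebras.
\begin{enumerate}
\item There is an idempotent $e\in\Gamma'$ with image $1$ such that $e\Gamma'e\to\Gamma$ is a radical surjection.
\item If $\Gamma'\to\Gamma$ is radical and $\cG$ is a profinite group with $\cd_p\cG\leq1$, then every continuous homomorphism $\Z_p[[\cG]]\to\Gamma$ lifts to $\Gamma'$.
\end{enumerate}
\end{lem}
\begin{proof}
The ring $\Gamma'/\Jac(\Gamma')$ is a product of finite simple rings, and $\Gamma/\Jac(\Gamma)$ is a direct factor of it. Any idempotent lift of the corresponding central idempotent satisfies (1). In (2), the map $\Gamma'^\times\to\Gamma^\times$ is surjective with pro-$p$ kernel, so that $\cG\to\Gamma^\times$ lifts by \cite[I, \S3.4]{Se}.
\end{proof}

\section{On \texorpdfstring{$\K_1$ and $\K_2$}{K1 and K2} of free algebras}

Let $F_0$ be a finite product of matrix rings over rings of Witt vectors of finite fields. Grade the free product of $\Z_p$-algebras $F_0*\Z_p[x_1]*\dots*\Z_p[x_d]$ by $\deg x_j=1$. Its graded pieces $F_n$ are free $\Z_p$-modules of finite rank. We call $F=\prod_{n\geq0}F_n$ a \emph{free algebra}. It is adic, and the ideals $I_h=p^hF+F^{\geq h}$, $h\geq1$, define its topology.

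\begin{lem}\label{lem:cover}
Every adic algebra $\Lambda$ has a \emph{free cover}, that is, a radical surjection $F\to\Lambda$ from a free algebra. A free cover lifts along every radical surjection $\Gamma\to\Lambda$.
\end{lem}
\begin{proof}
The algebra $F_0$ is separable and free over $\Z_p$. Homomorphisms out of it therefore lift along square-zero extensions, and hence along radical surjections. Put $J=\Jac(\Lambda)$. Choose $F_0$ with $F_0/p=\Lambda/J$, lift $F_0\to\Lambda/J$ to $\Lambda$, and send the $x_j$ to representatives of $J/J^2$. This gives a free cover. To lift a free cover to $\Gamma$, lift its restriction to $F_0$ and choose preimages of the images of the $x_j$. These lie in $\Jac(\Gamma)$, so the lift extends continuously to $F$.
\end{proof}

Let $[F,F]_n=\sum_{i+j=n}[F_i,F_j]$ and $C_n=F_n/[F,F]_n$. For $n\geq1$, the module $C_n$ is the module of coinvariants of $(\bigoplus_jF_0x_j)^{\otimes n}$ under rotation. Rotation permutes a basis, so $C_n$ is free over $\Z_p$. Let $y_1,\dots,y_r$ be a basis of $F_0$ followed by $x_1,\dots,x_d$. The identity $[ab,c]=[a,bc]+[b,ca]$ shows that
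\begin{equation}\label{eq:comm}
[F,F]_n=\sum_{k=1}^r[y_k,F_{n-\deg y_k}].
\end{equation}

For a torsion-free commutative $\Z_p$-algebra $D$ put $F_D=\prod_nF_n\otimes_{\Z_p}D$ and $\fj_h=p^hF_D+F_D^{\geq h}$. The logarithm series induces a map
\[
\Log\colon1+F_D^{\geq1}\to\prod_{n\geq1}C_n\otimes D[1/p].
\]
It is a homomorphism by the Campbell--Hausdorff formula. It kills $V(F_D,F_D^{\geq1})$, since $(xy)^k-(yx)^k$ is a commutator. Thus it is defined on the second summand of
\begin{equation}\label{eq:summand}
\K_1(F_D)=\K_1(F_0\otimes D)\oplus\K_1(F_D,F_D^{\geq1}).
\end{equation}
Up to taking closures, its kernel is described in \cite[\S1.2]{DKNP}. We need a version with a bounded number of factors, as in Serre's treatment of commutators in finitely generated pro-$p$-groups, and with control of their size.

\begin{lem}\label{lem:log}
Let $1\leq N\leq\infty$, and let $u\in1+F_D^{\geq1}$ be such that $\Log u$ vanishes in degrees less than $N$. There are $b_k\in F_D^{\geq1-\deg y_k}$ with
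\[
u\equiv v(y_1,b_1)\cdots v(y_r,b_r)\pmod{F_D^{\geq N}},
\]
where $F_D^{\geq\infty}=0$. If $u\in1+\fj_{h+1}$, then the $b_k$ can be chosen in $\fj_h$.
\end{lem}
\begin{proof}
Start with $b_k=0$. Suppose that $w=\prod_kv(y_k,b_k)$ agrees with $u$ in degrees less than $n$, where $1\leq n<N$. Let $c$ be the component of degree $n$ of $uw^{-1}$. Its class is the component of degree $n$ of $\Log(uw^{-1})=\Log u$, which is zero. As $C_n\otimes D$ is torsion-free, \eqref{eq:comm} gives $c=\sum_k[y_k,c_k]$ with $c_k$ homogeneous of degree $n-\deg y_k$. Replacing $b_k$ by $b_k+c_k$ multiplies $w$ by $1+c$ modulo $F_D^{\geq n+1}$. The corrections converge degree by degree, which proves the first assertion.

Let $u\in1+\fj_{h+1}$. If $n\leq h$ and the $b_k$ found so far are divisible by $p^h$, then so is $c$. The class of $c/p^h$ in $C_n\otimes D$ also vanishes, so we can choose the $c_k$ divisible by $p^h$. If $n>h$, the $c_k$ have degree at least $h$.
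\end{proof}

\begin{prop}\label{prop:free}
Let $F$ be a free algebra.
\begin{enumerate}
\item The map $\K_1(F\T)\to\K_1(F[[T]])$ is injective, and $\K_1(F\T)=\Khat_1(F\T)$.
\item The groups $\K_2(F/I_{h+1}[T])$ and $\K_2(F\T)$ have the same image in $\K_2(F/I_h[T])$.
\end{enumerate}
\end{prop}
\begin{proof}
The rings $F\T$ and $F[[T]]$ are $F_D$ for $D=\Z_p\T$ and for $D=\Z_p[[T]]$. On the first summand of \eqref{eq:summand} the map in (1) is injective by Morita invariance, because $\K_1(W\T)=W\T^\times$ for the ring $W$ of Witt vectors of a finite field. On the second summand, $\Log$ is injective by Lemma~\ref{lem:log}, and its target for $\Z_p\T$ embeds in its target for $\Z_p[[T]]$. This proves injectivity. The rest of (1) follows from \eqref{eq:FK} and Lemma~\ref{lem:units}.

For (2), take $D=\Z_p\T$, so that $F_D/\fj_h=F/I_h[T]$. By the long exact sequences, we must show that a class in $\K_1(F_D,\fj_{h+1})$ that dies in $\K_1(F_D)$ already dies in $\K_1(F_D,\fj_h)$. Represent it by $u_0u$, with $u_0\in1+p^{h+1}F_0\otimes D$ and $u\in1+(\fj_{h+1}\cap F_D^{\geq1})$. By \eqref{eq:summand}, the class of $u_0$ in $\K_1(F_0\otimes D)$ is trivial and $\Log u=0$. Morita invariance and \eqref{eq:Vas} show that the determinant is injective on $\K_1(F_0\otimes D,(p^{h+1}))$, so $u_0$ is trivial in this group. Finally, $u\in V(F_D,\fj_h)$ by Lemma~\ref{lem:log}.
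\end{proof}

\begin{prop}\label{prop:group}
Let $\cG$ be a countably based profinite group with $\cd_p\cG\leq1$. Put $R=\Z_p[[\cG]]$, and let $I$ run through the open ideals of $R$.
\begin{enumerate}
\item The system $\K_2(R/I[T])$ satisfies the Mittag-Leffler condition.
\item The map $\Khat_1(R\T)\to\varprojlim_{I,m}\K_1(R/I[T]/T^m)$ is injective.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $I$ and a free cover $F\to R/I$. Lemmas~\ref{lem:lifting} and~\ref{lem:cover} give continuous homomorphisms $\iota\colon R\to F$ and $\sigma\colon F\to eRe$ over $R/I$, for a suitable idempotent $e$. Choose $h$ such that $I_h$ maps to zero in $R/I$, and put $I'=\iota^{-1}(I_{h+1})$. By Proposition~\ref{prop:free}(2), the image of $\K_2(R/I'[T])$ in $\K_2(R/I[T])$ is contained in that of $\K_2(F\T)$. By means of $\sigma$ and the bimodule $Re$, the latter is contained in the image of $\K_2(R/I''[T])$ for every open $I''\subset I$. This proves (1).

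An element of the kernel in (2) is killed by $\iota$, by Proposition~\ref{prop:free}(1) and \eqref{eq:FK}. Its component in $\K_1(R/I[T])$ is therefore trivial, and $I$ was arbitrary.
\end{proof}

\begin{prop}\label{prop:cont}
For every adic algebra $\Lambda$, the map $\K_1(\Lambda\T)\to\pi_1\Kc(\Lambda\T)$ is an isomorphism.
\end{prop}
\begin{proof}
For a free algebra this follows from Proposition~\ref{prop:free} and the Milnor sequence. In general, let $\fa$ be the kernel of a free cover $F\to\Lambda$, and let $\fa_h$ be its image in $F/I_h$. The fibre of $\Kc(F\T)\to\Kc(\Lambda\T)$ is $Y=\varprojlim_hY_h$, where $Y_h=\K(F/I_h[T],\fa_h[T])$. Since $\fa_h$ is nilpotent, $\pi_0Y_h=0$. By \eqref{eq:Vas} the groups $\pi_1Y_h$ form a tower of surjections. Hence $\pi_0Y=0$, and $\pi_1\Kc(\Lambda\T)$ is the cokernel of
\[
\pi_1Y\twoheadrightarrow\varprojlim_h\pi_1Y_h\to\Khat_1(F\T)=\K_1(F\T).
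\]
By Lemma~\ref{lem:units}, the image of this map is that of $1+\fa\T$. As $\fa\T\subset\Jac(F\T)$, the cokernel is $\K_1(\Lambda\T)$.
\end{proof}

\section{\texorpdfstring{$L$}{L}-functions of perfect complexes as maps of spectra}

For $\Lambda$ in $\M$, let $\D(X,\Lambda)=\D(X,\Z)\otimes_{\D(\Z)}\D(\Lambda)$ be the derived $\infty$-category of \'etale sheaves of $\Lambda$-modules, and let $\Dc(X,\Lambda)$ be its subcategory of compact objects. We recall some standard facts; compare \cite[\S6.4]{BS}. Schemes of finite type over $\FF$ have finite cohomological dimension. So the sheaves $f_!\Lambda$, for $f\colon Y\to X$ \'etale with $Y$ affine, are compact generators. If $i\colon Z\to X$ is an immersion and $\cF$ is locally constant on $Z$ with perfect values, then
\[
\R\Hom(i_!\cF,-)=\R\Gamma(Z,\cF^\vee\Lo_\Lambda\R i^!(-))
\]
commutes with sums. Hence every complex that is locally constant with perfect values along a stratification is compact. For finite $\Lambda$ we recover the usual category of constructible complexes of finite Tor-dimension.

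One checks on generators that objects of $\Dc$ have perfect stalks, and that inverse images, extension by zero and $\R s_!$ preserve $\Dc$. For $\R s_!$ this reduces, by extension of scalars, to the finiteness theorem over $\Z/p^N$ \cite[XVII]{SGA4}. All these functors are natural in $\Lambda$: once a compactification of $X$ is fixed, they arise by tensoring $\Z$-linear colimit-preserving functors with $\D(\Lambda)$. For admissible $\Lambda$ we put
\[
\Dc(X,\Lambda)=\varprojlim_n\Dc(X,\Lambda_n),\qquad\K(X,\Lambda)=\K(\Dc(X,\Lambda)).
\]
The perfect complexes of adic sheaves of \cite{Wi} define objects of this category.

An automorphism $\alpha$ of an exact functor $\mathbf C\to\mathbf C'$ gives a loop in the space of maps $\K(\mathbf C)\to\K(\mathbf C')$, hence a map $[\alpha]\colon\K(\mathbf C)\to\Omega\K(\mathbf C')$. On $\K_0$ it sends the class of an object to the class of the corresponding automorphism. For a closed point $x$ with geometric Frobenius $\Frob_x$, apply this to the automorphism $1-\Frob_xT^{\deg x}$ of the functor $\cF\mapsto\cF_{\bar x}[T]/T^m$. We obtain natural transformations $\K(X,\Lambda)\to\Omega\K(\Lambda[T]/T^m)$ on $\M$,
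\[
L_m=-\sum_{\deg x<m}[1-\Frob_xT^{\deg x}],\qquad\Delta_m=L_m-L_m\circ\R s_!.
\]
For adic $\Lambda$ and $\cF$ in $\Dc(X,\Lambda)$, the values of the $\Delta_m$ on the reductions of $\cF$ are the components, under \eqref{eq:FK}, of the unit $L$-function $L(\cF,T)/L(\R s_!\cF,T)$.

Now let $U$ be a connected smooth affine $\FF$-scheme. Its fundamental group $\cG$ is countably based. On affine $\FF$-schemes, $p$-power torsion sheaves have no cohomology above degree one \cite[X, 5.1]{SGA4}. The universal profinite cover of $U$ therefore has no higher cohomology with constant $p$-power torsion coefficients. It follows that
\begin{equation}\label{eq:Kpi1}
\R\Gamma(\cG,H)=\R\Gamma(U,H)
\end{equation}
for every bounded complex $H$ of discrete $\cG$-modules with $p$-power torsion cohomology. In particular $\cd_p\cG\leq1$. Put $R_U=\Z_p[[\cG]]$. For an open ideal $I$, let $\cM_I$ be the sheaf of left $R_U/I$-modules with stalk $R_U/I$, on which $g\in\cG$ acts by right multiplication with $g^{-1}$.

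For $\Lambda$ in $\M$, let $\Dl(U,\Lambda)\subset\Dc(U,\Lambda)$ be the thick subcategory generated by the $f_!\Lambda$ with $f$ finite \'etale. We extend this definition to admissible rings by taking limits.

\begin{lem}\label{lem:lisse}
Let $\Lambda$ be in $\M$.
\begin{enumerate}
\item The functors $P\mapsto P\Lo_{R_U/I}\cM_I$ induce a natural equivalence
\[
\varinjlim_I\B(R_U/I,\Lambda)\simeq\Dl(U,\Lambda).
\]
\item Let $\fa\subset\Lambda$ be a nilpotent ideal. An object $\cF$ of $\Dc(U,\Lambda)$ lies in $\Dl(U,\Lambda)$ if $\bar\cF=\Lambda/\fa\Lo_\Lambda\cF$ lies in $\Dl(U,\Lambda/\fa)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathbf T\subset\D(U,\Lambda)$ be the localising subcategory generated by $\Dl(U,\Lambda)$. It contains $f_!P$ for every finite \'etale $f$ and every complex $P$ of $\Lambda$-modules. By \cite[Lemma~2.2]{Ne}, we have $\Dl(U,\Lambda)=\mathbf T\cap\Dc(U,\Lambda)$. In (2), the complex $\cF$ has a finite filtration with graded pieces $\fa^k/\fa^{k+1}\Lo_{\Lambda/\fa}\bar\cF$. These lie in $\mathbf T$, and (2) follows.

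In (1) it suffices to use the quotients $\Z/p^n[G]$, with $G$ a finite quotient of $\cG$. Let $p^N\Lambda=0$. For $n\geq N$, the ring $\Lambda\Lo_\Z\Z/p^n$ is represented by the Koszul algebra $\Lambda\oplus\Lambda\epsilon_n$ with zero differential. The transition maps send $\epsilon_{n'}$ to $p^{n'-n}\epsilon_n$, so they factor through $\Lambda$ once $n'\geq n+N$. This tower of differential graded algebras is thus pro-isomorphic to $\Lambda$, and
\[
\varinjlim_n\B(\Z/p^n[G],\Lambda)\simeq\B(\Z[G],\Lambda).
\]
For $P,P'$ in this category put $H=\R\Hom_\Lambda(P,P')$. Their mapping complex in the colimit over $G$ is $\R\Gamma(\cG,H)$, and that of their images is $\R\Gamma(U,H)$. So the functor is fully faithful by \eqref{eq:Kpi1}. Its image lies in $\mathbf T\cap\Dc(U,\Lambda)$, because the free module generates the derived category of $\Lambda[G]$. The image contains the generators of $\Dl(U,\Lambda)$, and it is thick because a filtered colimit of idempotent complete categories is idempotent complete.
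\end{proof}

By a stratification of $X$ we mean a partition into finitely many connected smooth affine subschemes that can be ordered so that each is open in its union with the later ones. As $X$ has only countably many constructible subsets, we can choose stratifications $X_1,X_2,\dots$, each refining the previous one, such that every constructible subset is a union of strata of some $X_i$. Put
\[
\K^{(i)}(\Lambda)=\prod_{U\in X_i}\K(\Dl(U,\Lambda)).
\]
Restriction of sheaves gives transition maps $t_i\colon\K^{(i)}\to\K^{(i+1)}$.

\begin{lem}\label{lem:strata}
On $\Madm$ we have $\K(X,-)\simeq\varinjlim_i\K^{(i)}$, the maps $\K^{(i)}\to\K(X,-)$ being given by extension by zero. Each $t_i$ has a natural retraction $r_i$.
\end{lem}
\begin{proof}
By the additivity theorem, restriction $\K(X,\Lambda)\to\prod_{U\in X_i}\K(U,\Lambda)$ is an equivalence whose inverse is extension by zero. Since K-theory commutes with filtered colimits, it remains to see that every $\cF=(\cF_n)$ in $\Dc(U,\Lambda)$ restricts to an object of $\Dl$ on the strata of some finer $X_j$. This holds for $\cF_1$, because an \'etale map of affine schemes becomes finite \'etale over a suitable stratification. By Lemma~\ref{lem:lisse}(2), the same stratification works for all $\cF_n$.

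For $U\in X_i$, let $U'\in X_{i+1}$ be the stratum that is dense in $U$. As $U$ is normal, $R_{U'}\to R_U$ is surjective. By Lemma~\ref{lem:lifting} it has a section $R_U\to eR_{U'}e$. The bimodule $R_{U'}e$ is then a section in $\mathrm{Pro}(\M)$. By Lemma~\ref{lem:lisse}(1) it gives a natural retraction of $\Dl(U,-)\to\Dl(U',-)$ on $\M$, and hence on $\Madm$. Define $r_i$ by these retractions on the factors $U'$, and by zero on the other factors.
\end{proof}

In the next two statements, $A$ is one of the rings $\Z[T]$ and $\Z[T]/T^m$, and $E$ is the functor $\Lambda\mapsto\Omega\K(\Lambda\otimes A)$ on $\M$. We write $\map$ for the spectrum of natural transformations and $[-,-]$ for its $\pi_0$. The following lemma adapts the argument of \cite[\S7]{BGT} to $\M$.

\begin{lem}\label{lem:yoneda}
For $R$ in $\M$, evaluation at the identity of $R$ is an equivalence $\map(\K(\B(R,-)),E)\to E(R)$.
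\end{lem}
\begin{proof}
Point $h^R=\B(R,-)^\simeq$ by the zero functor. Since $E$ vanishes on the zero ring, the Yoneda lemma gives $\map(\Sigma^\infty h^R,E)=E(R)$. Waldhausen's construction satisfies $S_n\B(R,-)\simeq\B(R^{[n]},-)$, where $R^{[n]}$ is the ring of triangular $n\times n$ matrices over $R$. Hence $\map(\Sigma^\infty|S_\bullet\B(R,-)^\simeq|,E)$ is the totalisation of a cosimplicial spectrum $E(R^{[\bullet]})$. By additivity, the $n$ successive subquotients induce an equivalence $E(R)^{\oplus n}\to E(R^{[n]})$. Its inverse is given by the $n$ iterated codegeneracies $E(R^{[n]})\to E(R)$. The normalisation of the cosimplicial spectrum is therefore concentrated in degree one. This means that
\begin{equation}\label{eq:S}
\Sigma h^R\to|S_\bullet\B(R,-)^\simeq|
\end{equation}
becomes an equivalence under $\map(\Sigma^\infty-,E)$.

The $k$-th space of the spectrum $\K(\B(R,-))$ is the realisation of the $k$-fold iterated construction. Each structure map of this spectrum is a colimit of maps \eqref{eq:S} for iterated triangular matrix rings over $R$. So it too becomes an equivalence under $\map(\Sigma^\infty-,E)$, and the lemma follows.
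\end{proof}

\begin{prop}\label{prop:classify}
Evaluation at the sheaves $\cM_I$, respectively restriction, gives isomorphisms
\[
[\K(\Dl(U,-)),E]\cong\varprojlim_I\K_1(R_U/I\otimes A),\qquad[\K(X,-),E]\cong\varprojlim_i[\K^{(i)},E].
\]
\end{prop}
\begin{proof}
By Lemmas~\ref{lem:lisse} and~\ref{lem:yoneda}, $\map(\K(\Dl(U,-)),E)=\varprojlim_IE(R_U/I)$. The first assertion thus amounts to the vanishing of $\varprojlim^1_I\K_2(R_U/I\otimes A)$. For $A=\Z[T]$ this follows from Proposition~\ref{prop:group}(1). For $A=\Z[T]/T^m$ it holds because $\K_2$ of a finite ring is finite \cite[IV.1.16]{We}. The second assertion follows from Lemma~\ref{lem:strata}; the retractions make the $\varprojlim^1$ term vanish.
\end{proof}

The last lemma of this section will give uniqueness on $\K_0$.

\begin{lem}\label{lem:K0}
If $F\to\Lambda$ is a free cover of an adic algebra, then $\K_0(X,F)\to\K_0(X,\Lambda)$ is surjective.
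\end{lem}
\begin{proof}
By Lemma~\ref{lem:strata}, it suffices to lift the class of an object $\cF=(\cF_n)$ of $\Dl(U,\Lambda)$. The cohomology sheaves of the $\cF_n$ are finite and locally constant, and we view them as $\cG$-modules. The $\cF_n$ have Tor-amplitude in a common interval $[a,b]$. If $a=b$, then $\cF$ is a shift of a continuous representation of $\cG$ on a finitely generated projective $\Lambda$-module $P$. Lift $P$ to a finitely generated projective $F$-module $P'$. The surjection $\End_F(P')\to\End_\Lambda(P)$ is radical, so the representation lifts by Lemma~\ref{lem:lifting}(2).

Let $a<b$. The $\Lambda$-module $M=\varprojlim\cH^b(\cF_n)$ is finitely generated. Choose a projective cover $P\to M$, with kernel $P_0\subset\Jac(\Lambda)P$. The endomorphisms of $P$ that preserve $P_0$ form a profinite algebra. It maps onto $\End_\Lambda(M)$ with topologically nilpotent kernel. Hence the action of $\cG$ lifts to $P$. We obtain an object $\cP=(\cP_n)$ of $\Dl(U,\Lambda)$ and compatible surjections $\cP_n\to\cH^b(\cF_n)$.

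Since there is no cohomology on $U$ above degree one, each of these surjections is induced by a morphism $\cP_n[-b]\to\cF_n$. The homotopy classes of such morphisms form a torsor under
\[
\HH^1\bigl(\cG,\Hom_\Lambda(P,\cH^{b-1}(\cF_n))\bigr).
\]
The coefficients form a tower of finite modules, which is Mittag-Leffler. As $\HH^1(\cG,-)$ is right exact on such modules, these groups form a Mittag-Leffler tower as well. We can therefore choose the homotopy classes compatibly, and they come from a morphism $\cP[-b]\to\cF$. Its cone has amplitude in $[a,b-1]$, and we conclude by induction.
\end{proof}

\section{The construction of higher unit \texorpdfstring{$L$}{L}-functions}

\begin{thm}\label{thm:main}
There is a natural transformation $Q\colon\K(X,\Lambda)\to\Omega\K(\Lambda\T)$ on $\Madm$ with the following property.
\begin{itemize}
\item[$(*)$] For every $m\geq1$, the reduction modulo $T^m$ of $Q|_\M$ is homotopic to $\Delta_m$.
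\end{itemize}
It is unique in the following senses.
\begin{enumerate}
\item Up to homotopy, $Q|_\M$ is the only natural transformation on $\M$ that satisfies $(*)$, and the induced map to $\Omega\Kc(\Lambda\T)$ is the only natural transformation on $\Madm$ with that target that satisfies $(*)$.
\item On adic algebras, $\pi_0Q$ is the only family of homomorphisms $\K_0(X,\Lambda)\to\K_1(\Lambda\T)$ that commutes with changes of rings and lifts the unit $L$-function in $\K_1(\Lambda[[T]])$. Its image in $\Khat_1(\Lambda\T)$ is $Q_{\mathrm W}$.
\end{enumerate}
\end{thm}
\begin{proof}
We first work on one stratum $U$. By Witte's theorem \eqref{eq:Witte} for $U$, the classes $Q_{\mathrm W}(\cM_I)\in\K_1(R_U/I[T])$ are compatible and lift the classes $\Delta_m(\cM_I)$. By Lemma~\ref{lem:units} they are represented by a single unit
\[
u_U\in R_U\T^\times.
\]
This unit acts on $P[T]$ for every $P$ in $\B(R_U/I,\Lambda)$, compatibly in $I$ and naturally in $\Lambda$. By Lemma~\ref{lem:lisse}(1) and passage to the limit, it is a natural automorphism of a functor $\Dl(U,\Lambda)\to\Perf(\Lambda\T)$ for all admissible $\Lambda$. So we have a natural map $[u_U]\colon\K(\Dl(U,\Lambda))\to\Omega\K(\Lambda\T)$. It sends $\cM_I$ to $Q_{\mathrm W}(\cM_I)$.

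Let $Z_i$ be the set of homotopy classes of natural transformations $\K^{(i)}(\Lambda)\to\Omega\K(\Lambda\T)$ on $\Madm$ that satisfy $(*)$, with $\Delta_m$ restricted to $\K^{(i)}$. By Proposition~\ref{prop:classify} for $A=\Z[T]/T^m$, it contains $\sum_{U\in X_i}[u_U]$. By Proposition~\ref{prop:classify} for $A=\Z[T]$ and Proposition~\ref{prop:group}(2), there is only one class on $\M$ with source $\K^{(i)}$ that satisfies $(*)$. In particular, the difference of two elements of $Z_i$ vanishes on $\M$.

Composition with $t_i$ maps $Z_{i+1}$ onto $Z_i$. Indeed, for $\alpha\in Z_i$ and $\beta\in Z_{i+1}$, the class
\[
\beta+(\alpha-\beta\circ t_i)\circ r_i
\]
agrees with $\beta$ on $\M$, so it lies in $Z_{i+1}$, and it maps to $\alpha$. Hence $\varprojlim Z_i$ is not empty. By Lemma~\ref{lem:strata}, any element of it comes from a natural transformation $Q$ on $\K(X,-)$. The second isomorphism of Proposition~\ref{prop:classify} shows that $Q$ satisfies $(*)$ and that $Q|_\M$ is unique.

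The functor $\Lambda\mapsto\Kc(\Lambda\T)$ on $\Madm$ is the right Kan extension of its restriction to $\M$. A natural transformation into it is therefore determined by its restriction to $\M$. This completes the proof of (1).

For adic $\Lambda$, the map $\pi_0Q$ lifts the unit $L$-function by $(*)$, naturality and \eqref{eq:FK}. Any other family as in (2) agrees with it on free algebras, by Proposition~\ref{prop:free}(1), and then on all adic algebras, by Lemma~\ref{lem:K0}. The last assertion follows from the uniqueness of $Q_{\mathrm W}$.
\end{proof}

The remaining observations show that the theorem is sharp in two respects. First, the uniqueness in (2) does not extend to all admissible rings.

\begin{rem}\label{rem:nonunique}
Take $X=U=\Aff^1$, and let $X_1$ consist of $U$ alone. Let $\Lambda$ be the profinite local $\FF_p$-algebra that is freely generated by a null sequence $x_1,x_2,\dots$ modulo terms of degree at least $3$. As $\HH^1(U,\FF_p)$ is infinite, $R_U$ maps onto $\Lambda$ modulo terms of degree $2$. By Lemma~\ref{lem:lifting} it maps onto $\Lambda$, and the $x_j$ lift to a null sequence $\tilde x_j$ in $\Jac(R_U)$. The unit $z=\prod_jv(\tilde x_{2j-1},T^j\tilde x_{2j})$ is trivial in $\Khat_1(R_U\T)$. So both $[u_U]$ and $[u_Uz]$ lie in $Z_1$ and extend to transformations $Q$. On the sheaf over $\Lambda$ defined by $R_U\to\Lambda$, they differ by the class of $1+\sum_jT^j[x_{2j-1},x_{2j}]$. At $T=1$ the quadratic term of this unit is a tensor of infinite rank. Elements of $V(\Lambda,\Jac(\Lambda))$ have quadratic terms of finite rank, and $\K_1(\Lambda,\Jac(\Lambda))$ is a summand of $\K_1(\Lambda)$. The class is thus nontrivial by \eqref{eq:Vas}.
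\end{rem}

Second, we determine the image of $Q$ for the affine line. The following computation is in the spirit of Deligne's counterexample to the trace formula \cite[Fonctions $L$ mod $\ell^n$, \S4]{SGA4h}. Recall that $\K_1(R\T)=R\T^\times\subset R[[T]]^\times$ for commutative adic $R$ \cite[\S1]{Wi}.

\begin{lem}\label{lem:realise}
Let $(R,\fm)$ be a commutative local adic algebra with residue field $\FF_p$, and let $u\in1+T\fm\T$. There is a continuous character $\chi\colon\pi_1(\Aff^1)\to1+\fm$ whose sheaf $\cL_\chi$ satisfies $Q(\cL_\chi)=u$.
\end{lem}
\begin{proof}
The sheaf $\FF_p$ on $\Aff^1_{\bar\FF}$ has no cohomology with compact support. By d\'evissage, $\R s_!\cL_\chi=0$ for every $\chi$ with values in $1+\fm$. Thus $Q(\cL_\chi)=L(\cL_\chi,T)$.

Write $R$ as the limit of a tower of finite rings that starts with $\FF_p$, and in which each kernel is of the form $\FF_p\epsilon$ with $\fm\epsilon=0$. We construct $\chi$ along this tower. Over $\FF_p$ the trivial character has $L$-function $1/(1-qT)=1$. At each later step, lift the character already found, using Lemma~\ref{lem:lifting}(2). The $L$-function of the lift is a unit of the polynomial ring, so it differs from $u$ by a factor $1+\epsilon h$ with $h\in T\FF_p[T]$. Twisting by $1+\epsilon\psi$, for a character $\psi\colon\pi_1(\Aff^1)\to\FF_p$, multiplies the Euler product by $1+\epsilon h_\psi$, where
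\[
h_\psi=\sum_x\psi(\Frob_x)\frac{T^{\deg x}}{1-T^{\deg x}}=\sum_{m\geq1}T^m\sum_{\deg x\mid m}\psi(\Frob_x).
\]
Choose $c\in\FF$ of trace $1$ over $\FF_p$, and let $\psi$ be the Artin--Schreier character of the function $\xi\mapsto c\xi^{q^k-1}$, where $k\geq1$. The sum $\sum_{\xi\in\FF_{q^m}}\xi^{q^k-1}$ is $-1$ if $m\mid k$ and $0$ otherwise. Hence $h_\psi=\pm\sum_{m\mid k}T^m$. These polynomials span $T\FF_p[T]$, so a suitable twist removes the factor $1+\epsilon h$.
\end{proof}

\begin{prop}\label{prop:split}
For $\Lambda$ in $\M$ and $n\geq0$, the map $Q$ is a split surjection $\K_n(\Aff^1,\Lambda)\to\NK_{n+1}(\Lambda)$.
\end{prop}
\begin{proof}
The image lies in $\NK_{n+1}(\Lambda)$ because $\Delta_1=0$. For $R$ in $\M$, $\alpha\in\K_0(X,R)$ and $\beta\in\K_n(\B(R,\Lambda))$ we have
\begin{equation}\label{eq:linear}
Q(\beta\cdot\alpha)=\beta\cdot Q(\alpha).
\end{equation}
Indeed, as functions of $\beta$ both sides come from natural maps of spectra that agree on the identity of $R$, so Lemma~\ref{lem:yoneda} applies.

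Let $\mathbf{Nil}(\Lambda)$ be the exact category of finitely generated projective modules with a nilpotent endomorphism. Its K-groups split as $\K_n(\Lambda)\oplus\mathrm{Nil}_n(\Lambda)$, where $\mathrm{Nil}_n(\Lambda)$ is the kernel of the forgetful map. Put $t=T^{-1}$. Localisation of $\Lambda[t]$ at $t$ gives a boundary map $\partial\colon\K_{n+1}(\Lambda[T^{\pm1}])\to\K_n(\mathbf{Nil}(\Lambda))$. It induces an isomorphism $\NK_{n+1}(\Lambda)\cong\mathrm{Nil}_n(\Lambda)$ \cite[V.8.1 and its proof]{We}.

Apply Lemma~\ref{lem:realise} to $R=\Z_p[[\nu]]$ and $u=1-\nu T$. Letting $\nu$ act by the given endomorphism defines an exact functor $\mathbf{Nil}(\Lambda)\to\varinjlim_I\B(R/I,\Lambda)$. So every $\beta\in\mathrm{Nil}_n(\Lambda)$ gives a class $\beta\cdot[\cL_\chi]\in\K_n(\Aff^1,\Lambda)$. The map $\partial$ commutes with multiplication by $\beta$ up to a sign depending only on $n$. By \eqref{eq:linear}, for small $I$,
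\[
\partial Q(\beta\cdot[\cL_\chi])=\pm\beta\cdot\bigl(\partial[t-\nu]-\partial[t]\bigr)=\pm\beta\cdot\bigl([R/I,\nu]-[R/I,0]\bigr)=\pm\beta.
\]
This provides the section.
\end{proof}

\section{A unit \texorpdfstring{$L$}{L}-function that vanishes only after completion}

\begin{thm}\label{thm:example}
There is a local adic $\FF_p$-algebra $\Lambda$, finitely generated as a left and as a right module over a subring $\FF_p[[t]]$, such that $\K_1(\Lambda\T)\to\Khat_1(\Lambda\T)$ is not injective. Its kernel contains a nontrivial class of the form $Q(\cL)$, with $\cL$ a lisse $\Lambda$-sheaf of rank one on $\Aff^1$.
\end{thm}

Put $\cO=\FF_p[[t]]$, so that $\cO\T=\FF_p[T][[t]]$. Let $\ell=p+1$, let $\varphi$ be the endomorphism $f(t,T)\mapsto f(t^\ell,T)$ of $\cO\T$, and let $z=\sum_{m\geq0}t^{p^m}$. We first exhibit a subgroup of $\cO\T$ that is not closed. We then make it a group of relations in $\K_1$.

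\begin{lem}\label{lem:H}
The series $w=\sum_{0\leq j\leq m}t^{p^m}T^{p^j}$ lies in the $t$-adic closure of the group
\[
H=\{f^p-\varphi(f)+tg^p+zh: f,g\in\cO\T,\ h\in\FF_p[T]\},
\]
but not in $H$.
\end{lem}
\begin{proof}
For $m<j$ we have, modulo $H$,
\[
t^{p^m}T^{p^j}\equiv t^{\ell p^{m-1}}T^{p^{j-1}}\equiv\dots\equiv t^{\ell^m}T^{p^{j-m}}\equiv0.
\]
The last monomial is of the form $tg^p$ because $\ell\equiv1\bmod p$. Therefore $w_j=T^{p^j}\sum_{m\geq j}t^{p^m}\equiv zT^{p^j}\equiv0$, and $w=\sum_jw_j$ lies in the closure of $H$.

Let $\lambda_m(f)$ be the sum of the coefficients in $f$ of the monomials $t^{\ell^ip^{m-i}}T^{p^{m-i}}$ for $0\leq i\leq m$. For $m\geq1$ one has
\[
\lambda_m(f^p)=\lambda_{m-1}(f)=\lambda_m(\varphi(f)),\qquad\lambda_m(tg^p)=0,
\]
and $\lambda_m(zh)$ is the coefficient of $T^{p^m}$ in the polynomial $h$. Every element of $H$ is thus killed by $\lambda_m$ for large $m$. But $\lambda_m(w)=1$ for all $m$.
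\end{proof}

\begin{defn}
An additive map $\theta\colon\cO\T\to\cO\T$ is \emph{realisable} if there are
\begin{itemize}
\item a profinite algebra $\Gamma=\cO\oplus\fn$, where $\cO$ is a closed subring and $\fn$ is a nilpotent ideal that is finitely generated over $\cO$ on either side, and
\item central elements $a,b\in\fn$, linearly independent over $\cO$ and annihilated by $\fn$,
\end{itemize}
such that, for $f,g\in\cO\T$, the unit $1+fa+gb$ is trivial in $\K_1(\Gamma\T)$ if and only if $g=\theta(f)$.
\end{defn}

\begin{lem}\label{lem:phi}
The map $\varphi$ is realisable.
\end{lem}
\begin{proof}
Embed $\cO$ in the ring of $2\times2$ matrices over $\cO[\epsilon]/\epsilon^3$ by $f\mapsto\mathrm{diag}(\varphi(f),f)$, and let $\fn$ consist of the matrices divisible by $\epsilon$. In terms of matrix units, put $a=\epsilon^2E_{11}$ and $b=-\epsilon^2E_{22}$. Then $1+fa+gb$ has determinant $1+\epsilon^2(\varphi(f)-g)$. If $g=\varphi(f)$, it equals $v(x,\epsilon E_{21})$, where $x$ has the entry $\epsilon g$ in position $(1,2)$ and zeros elsewhere.
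\end{proof}

\begin{lem}\label{lem:frob}
The map $f\mapsto f^p$ is realisable.
\end{lem}
\begin{proof}
Let $F$ be the free algebra with $F_0=\Z_p$ and variables $x_i,x_i'$ for $i=1,2,3$. Put $a=\sum_i[x_i,x_i']$. Modulo $p$ and commutators, the $p$-th power map is additive and $(xy)^p\equiv(yx)^p$. The class of $a^p$ in $C_{2p}$ is therefore divisible by $p$. Choose $b\in F_{2p}$ with $p!\,b=a^p$ in $C_{2p}$. Up to a unit, $b$ represents the class of Hesselholt and Rains studied in \cite{Sch}.

We construct a linear form $\tau\colon C_{2p}\to\Z_p$ with
\begin{equation}\label{eq:tau}
\tau(aF_{2p-2})\subset p\Z_p,\qquad\tau(a^p)=p.
\end{equation}
Consider the star-shaped graph with centre $o$ and three arms with vertices $o=e_{i,0},e_{i,1},\dots,e_{i,p}$. Take the free $\Z_p[\xi_1,\xi_2]$-module on its vertices, and put $\xi_3=-\xi_1-\xi_2$. For $0\leq j<p$ let
\[
\rho(x_i)e_{i,j}=\xi_ie_{i,j+1},\qquad\rho(x_i')e_{i,j+1}=e_{i,j},
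\]
and let these operators kill all other vertices. Then $\rho([x_i,x_i'])=\xi_i(E_i-E_o)$, where $E_i$ and $E_o$ are the projections onto $e_{i,p}$ and $o$. Thus $\rho(a)=\sum_i\xi_iE_i$ and $\tr\rho(a^p)=\sum_i\xi_i^p$. A closed walk of length $2p-2$ from $e_{i,p}$ stays in the $i$-th arm and takes $p-1$ outward steps. So $\tr\rho(aF_{2p-2})\subset\sum_i\Z_p\xi_i^p$. The coefficient of $\xi_1^{p-1}\xi_2$ in $(-1)^p\tr\rho$ is a form $\tau$ that satisfies \eqref{eq:tau}. In particular, $\tau(b)$ is a unit.

Let $\mathfrak b\subset F^{\geq3}$ be the ideal generated by $aF_1$, $F_1a$ and $F^{\geq2p+1}$. Put
\[
\Gamma=F/(p,\mathfrak b)\otimes_{\FF_p}\cO,
\]
and let $\fn$ be its part of positive degree. The images of $a$ and $b$ are central and annihilated by $\fn$. They have different degrees and are nonzero, the second by \eqref{eq:tau}. Hence they are independent over $\cO$.

Take $D=\Z_p[T][[t]]$, so that $D/p=\cO\T$ and $\Gamma\T$ is a quotient of $F_D$. After lifting $f$ and $g$ to $D$, we can lift $1+fa+gb$ to
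\[
u=\sum_{j<p}\frac{(fa)^j}{j!}+gb\in F_D.
\]
In degrees at most $2p$ we have
\begin{equation}\label{eq:logu}
\Log u=fa+gb-f^pa^p/p!=(g-f^p)b.
\end{equation}
If $g=f^p$, choose the lifts with the same property. Lemma~\ref{lem:log} with $N=2p+1$ then shows that $1+fa+gb$ is trivial in $\K_1(\Gamma\T)$.

For the converse, apply $\tau$ to the component of degree $2p$ of $\Log$. This gives a homomorphism $\gamma\colon1+F_D^{\geq1}\to D[1/p]/pD$. The kernel of $1+F_D^{\geq1}\to1+\fn\T$ consists of the products $(1+y)(1+py')$, with $y$ in the ideal generated by $\mathfrak b$ and $y'\in F_D^{\geq1}$. The series $\log(1+py')$ is divisible by $p$. As $y\in F_D^{\geq3}$, only the terms $\pm y^k/k$ with $k<p$ contribute to $\log(1+y)$ in degree $2p$. Their classes lie in the image of $aF_{2p-2}\otimes D$, which $\tau$ maps to $pD$. So $\gamma$ descends to $1+\fn\T$. By \eqref{eq:Vas} it descends further to the direct summand $\K_1(\Gamma\T,\fn\T)$ of $\K_1(\Gamma\T)$. By \eqref{eq:logu}, it sends $1+fa+gb$ to $\tau(b)(g-f^p)\in D/p$. This vanishes only if $g=f^p$.
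\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\theta_1=\theta_2$ be the $p$-th power map and let $\theta_3=\theta_4=\varphi$. By Lemmas~\ref{lem:phi} and~\ref{lem:frob}, we can choose realisations $(\Gamma_i,a_i,b_i)$ of the $\theta_i$. Let $\Gamma=\cO\oplus\fn_1\oplus\dots\oplus\fn_4$ be the fibre product of the $\Gamma_i$ over $\cO$. The inclusions $\Gamma_i\to\Gamma$ and the projections $\Gamma\to\Gamma_i$ show that $1+\sum_i(f_ia_i+g_ib_i)$ is trivial in $\K_1(\Gamma\T)$ if and only if $g_i=\theta_i(f_i)$ for all $i$.

Consider the $\cO$-linear surjection $\kappa\colon\bigoplus_i(\cO a_i\oplus\cO b_i)\to\cO^3$ given by
\[
\kappa\Bigl(\sum_i(f_ia_i+g_ib_i)\Bigr)=(g_1-g_3+tg_2+zf_4,\ f_1-f_3,\ f_4-g_4).
\]
Its kernel $\mathfrak d$ is a closed two-sided ideal of $\Gamma$ with square zero. Put $\Lambda=\Gamma/\mathfrak d$, and let $c$ be the image of $b_1$. The ring $\Lambda$ is profinite and local, and it is finitely generated over $\cO$ on either side. It is therefore noetherian and adic.

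The kernel of $\K_1(\Gamma\T)\to\K_1(\Lambda\T)$ is the image of $1+\mathfrak d\T$. So for $y\in\cO\T$, the unit $1+yc$ is trivial in $\K_1(\Lambda\T)$ if and only if there are $f_1,\dots,f_4\in\cO\T$ with
\[
y=f_1^p-\varphi(f_3)+tf_2^p+zf_4,\qquad f_1=f_3,\qquad f_4=\varphi(f_4).
\]
The last equation says that $f_4\in\FF_p[T]$. The condition is thus that $y\in H$. By Lemma~\ref{lem:H}, the class of $1+wc$ is nontrivial in $\K_1(\Lambda\T)$, but trivial modulo every open ideal of $\Lambda$.

Finally, apply Lemma~\ref{lem:realise} to the commutative subring $R=\cO\oplus\cO c$ and the unit $1+wc$. By naturality, the sheaf $\cL=\Lambda\otimes_R\cL_\chi$ has $Q(\cL)=[1+wc]$.
\end{proof}

\begin{thebibliography}{DKNP}

\bibitem[BGT]{BGT} A.~J. Blumberg, D.~Gepner, and G.~Tabuada, \emph{A universal characterization of higher algebraic K-theory}, Geom. Topol. \textbf{17} (2013), 733--838.

\bibitem[BS]{BS} B.~Bhatt and P.~Scholze, \emph{The pro-\'etale topology for schemes}, Ast\'erisque \textbf{369} (2015), 99--201.

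\bibitem[CWZ]{CWZ} J.~Campbell, J.~Wolfson, and I.~Zakharevich, \emph{Derived $\ell$-adic zeta functions}, Adv. Math. \textbf{354} (2019); arXiv:1703.09855.

\bibitem[De]{SGA4h} P.~Deligne, \emph{Cohomologie \'etale (SGA~$4\frac12$)}, Lecture Notes in Math. 569, Springer, 1977.

\bibitem[DKNP]{DKNP} E.~Dotto, A.~Krause, T.~Nikolaus, and I.~Patchkoria, \emph{Witt vectors with coefficients and characteristic polynomials over non-commutative rings}, Compos. Math. \textbf{158} (2022), 366--408.

\bibitem[EK]{EK} M.~Emerton and M.~Kisin, \emph{Unit $L$-functions and a conjecture of Katz}, Ann. of Math. (2) \textbf{153} (2001), 329--354.

\bibitem[FK]{FK} T.~Fukaya and K.~Kato, \emph{A formulation of conjectures on $p$-adic zeta functions in non-commutative Iwasawa theory}, Proc. St. Petersburg Math. Soc. XII, Amer. Math. Soc., 2006, 1--85.

\bibitem[Ne]{Ne} A.~Neeman, \emph{The connection between the K-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), 547--566.

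\bibitem[Ol]{Ol} R.~Oliver, \emph{Whitehead groups of finite groups}, London Math. Soc. Lecture Note Ser. 132, Cambridge Univ. Press, 1988.

\bibitem[Sch]{Sch} T.~Schedler, \emph{Zeroth Hochschild homology of preprojective algebras over the integers}, Adv. Math. \textbf{299} (2016); arXiv:0704.3278.

\bibitem[Se]{Se} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck, and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome~3, Lecture Notes in Math. 305, Springer, 1973.

\bibitem[We]{We} C.~A. Weibel, \emph{The K-book}, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.

\bibitem[Wi]{Wi} M.~Witte, \emph{Unit $L$-functions for \'etale sheaves of modules over noncommutative rings}, J. Th\'eor. Nombres Bordeaux \textbf{28} (2016), 89--113. Cited with the numbering of arXiv:1309.2493.

\end{thebibliography}
\end{document}
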